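\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}

\title{Fair and Efficient Allocations of Bivalued Chores from One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible chores among agents whose additive costs take only two values. Garg, Murhekar and Qin, and independently Ebadian, Peters and Shah, proved that an allocation that is envy-free up to one chore (EF1) and fractionally Pareto optimal (fPO) can then be found in strongly polynomial time. Their algorithms interleave price changes with chore transfers, and most of the analysis goes into controlling the interaction of the two.

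We give a short, self-contained proof of this theorem in which prices never change. One bipartite matching, with capacity about $m/n$ for each of the $n$ agents, determines the prices of all $m$ chores. One greedy pass then determines the allocation.

The same matching gives a closed formula for an envy-free and fPO allocation of divisible chores, which reproves the second theorem of Garg, Murhekar and Qin.
\end{abstract}

\section{Introduction}

A group that has to share unpleasant tasks, or \textit{chores}, would like to do so both fairly and efficiently. When chores cannot be split, the usual fairness requirement is \textit{envy-freeness up to one chore} (EF1)~\cite{lipton,budish}: after dropping one of her chores, an agent should like her bundle at least as much as any other. The usual efficiency requirement is \textit{Pareto optimality} (PO), or its strengthening fPO, which also excludes improvements that split chores.

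Mahara~\cite{mahara} showed by a topological argument that EF1+fPO allocations exist for all additive costs, but computing one in polynomial time remains open (see~\cite{teh}). A basic class for which an algorithm is known is that of \textit{bivalued} instances, in which every cost is one of two numbers, say $1$ and $k$. This is the main theorem of Garg, Murhekar and Qin~\cite{gmq}, obtained independently by Ebadian, Peters and Shah~\cite{eps} and extended to weighted agents by Wu, Zhang and Zhou~\cite{wzz}.

These proofs search for market prices by repeated adjustment. The algorithm of~\cite{gmq} sorts the agents into balanced groups, raises prices group by group while transferring chores, and ends with a phase that reverses some of the transfers. Its analysis takes a dozen lemmas. The algorithm of~\cite{eps} runs up to $n$ rounds, each with two reallocation phases and a price reduction, and keeps track of chores to which agents have become entitled. We show that no search is necessary.

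\begin{result}
An EF1+fPO allocation of $m$ indivisible bivalued chores among $n$ agents can be found by one bipartite matching followed by one greedy pass, in $O(nm^2)$ time.
\end{result}

The idea is that the right prices can be read off from the number $m/n$. If all prices are $1$ or $k$, then the average price of a bundle lies between $m/n$ and $km/n$, \textit{whichever} chores are expensive. So $m/n$ cheap chores are never too much for an agent, and $m/n$ expensive chores are always enough. We therefore match each agent to at most about $m/n$ chores that cost her $1$, and make the chores in the congested part of the matching expensive. An agent inside that part has enough chores to reach the common level, and an agent outside it has room for the surplus.

Beyond standard facts about prices and matchings, which we also prove, the proof consists of two counting arguments (Lemmas~\ref{lem:quota} and~\ref{lem:pef1}). For divisible chores, the averaging argument above is already the proof.

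\begin{result}
An envy-free and fPO allocation of divisible bivalued chores is given by a closed formula in terms of one bipartite matching.
\end{result}

Polynomial-time computability in this second setting is also due to~\cite{gmq}, who use a balanced flow, a search over the number of groups whose prices are raised, and a sequence of transfers for each candidate.

\subsection{Further related work}

Certifying EF1 and fPO through prices (Lemma~\ref{lem:prices}) is the method of Barman, Krishnamurthy and Vaish~\cite{bkv}, adapted to chores in~\cite{gmq,eps}. The shape of our outcome also appears in~\cite{gmq}: there are two price levels, and a set of ``raised'' agents who hold only chores of cost $1$ and price $k$. The reachable set in Lemma~\ref{lem:match} is the one in the usual proof of K\H{o}nig's theorem~\cite{konig}, and the greedy pass is Graham's list scheduling~\cite{graham}. Our contribution is the observation that balanced quotas identify a suitable set of raised agents in one step, together with the resulting analysis.

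Prescribed bundle sizes have been used before. Garg, Murhekar and Qin~\cite{gmq25} compute balanced fPO allocations of chores. Teh~\cite{teh} characterizes fPO for given bundle sizes by a minimum-cost flow, and finds EF1+fPO allocations when $m-n$ is bounded. Kawase and Mahara~\cite{km} use one weighted matching for bivalued goods under the constraint that bundles have equal size. In these works the sizes constrain the output. Our quotas only guide the construction, and the final bundles may have very different sizes.

\section{Preliminaries}

\paragraph{Problem instance.}
There is a set $N$ of $n\ge1$ agents and a set $M$ of $m\ge1$ chores. Agent $i$ has cost $c_{ij}$ for chore $j$, and cost $c_i(S)=\sum_{j\in S}c_{ij}$ for $S\subseteq M$. The instance is \textit{bivalued} if all $c_{ij}$ lie in $\{a,b\}$ for some $a\ge b>0$.\footnote{The case $b=0$ is easy. Give each chore that is free for some agent to such an agent, and share the others as evenly as possible. This minimizes the total cost, so it is fPO. The shared chores cost $a$ to everyone, so it is EF1 (and envy-free if chores are divisible).} Dividing by $b$, we assume that $c_{ij}\in\{1,k\}$ for a real number $k\ge1$.

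\paragraph{Allocation.}
A \textit{fractional allocation} $\x$ gives agent $i$ a share $x_{ij}\ge0$ of chore $j$, where $\sum_i x_{ij}=1$ for every $j$. We write $\x_h$ for the bundle of agent $h$, and $c_i(\x_h)=\sum_j c_{ij}x_{hj}$. The allocation is \textit{integral} if all shares are $0$ or $1$, and then we regard bundles as sets.

\paragraph{Fairness notions.}
We call $\x$ \textit{envy-free} (EF) if $c_i(\x_i)\le c_i(\x_h)$ for all $i,h$. An integral $\x$ is \textit{EF1} if for all $i,h$ with $\x_i\ne\emptyset$, some $j\in\x_i$ satisfies $c_i(\x_i\setminus j)\le c_i(\x_h)$.

\paragraph{Pareto-optimality.}
We call $\x$ \textit{fPO} if no fractional allocation $\x'$ has $c_i(\x'_i)\le c_i(\x_i)$ for all $i$, with strict inequality for some $i$.

\paragraph{Prices.}
Given prices $p_j>0$, the \textit{spending} of agent $i$ is $\p(\x_i)=\sum_j p_jx_{ij}$, and a \textit{least spender} is an agent who minimizes it. The pair $(\x,\p)$ is \textit{on mBB} (minimum bang-per-buck) if there are numbers $\alpha_i>0$ such that
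\[
c_{ij}\ge\alpha_ip_j\quad\text{for all $i,j$, with equality whenever $x_{ij}>0$.}
\]
For integral $\x$, the pair is \textit{pEF1} if every nonempty $\x_i$ contains a chore $j$ with $\p(\x_i\setminus j)\le\min_h\p(\x_h)$.

\begin{lemma}\label{lem:prices}
Let $(\x,\p)$ be on mBB. Then $\x$ is fPO. If $(\x,\p)$ is pEF1 then $\x$ is EF1, and if all agents have the same spending then $\x$ is EF.
\end{lemma}
\begin{proof}
Every fractional allocation $\x'$ has $\sum_i c_i(\x'_i)/\alpha_i\ge\sum_jp_j$, and $\x$ attains equality. A Pareto improvement on $\x$ would lower the left side, so there is none. Next, if $S$ is all or part of $\x_i$ and $\p(S)\le\p(\x_h)$, then $c_i(S)=\alpha_i\p(S)\le\alpha_i\p(\x_h)\le c_i(\x_h)$. Take $S=\x_i\setminus j$ for EF1, and $S=\x_i$ for EF.
\end{proof}

\section{EF1+fPO allocation of indivisible chores}

This section proves the main theorem of~\cite{gmq}.

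\begin{theorem}\label{thm:main}
Every bivalued instance with indivisible chores has an EF1+fPO allocation. One can be computed in strongly polynomial time, with $O(nm^2)$ operations.
\end{theorem}

\subsection{Obtaining the prices}\label{sec:match}

Give each agent a \textit{quota} $q_i\in\{\lfloor m/n\rfloor,\lceil m/n\rceil\}$, in any way that makes the quotas sum to $m$. Thus
\begin{equation}\label{eq:quota}
\sum_{i}q_i=m\qquad\text{and}\qquad q_i-1\le q_h\quad\text{for all }i,h\in N.
\end{equation}
A \textit{matching} $\y$ consists of disjoint sets $\y_i\subseteq M$ such that $|\y_i|\le q_i$ and $c_{ij}=1$ for all $j\in\y_i$.

\begin{lemma}\label{lem:match}
In $O(nm^2)$ time one can find a matching $\y$ and sets $R\subseteq N$ and $H\subseteq M$ such that:
\begin{enumerate}
\item[(i)] $\y_i\subseteq H$ and $|\y_i|=q_i$ for every $i\in R$;
\item[(ii)] $c_{ij}=k$ for every $i\notin R$ and $j\in H$;
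\item[(iii)] the sets $\y_i$ with $i\notin R$ partition $M\setminus H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run the augmenting-path algorithm, starting from the empty matching. Draw an arc $j\to i$ whenever $c_{ij}=1$, and an arc $i\to j$ whenever $j\in\y_i$. Let $R$ and $H$ be the agents and chores reachable from the unmatched chores, which are themselves included in $H$. If some $i\in R$ has $|\y_i|<q_i$, take a simple path from an unmatched chore to $i$, and reassign each chore on it to the agent who follows it. This gives a matching with one more chore, and we repeat. There are at most $m$ augmentations, and each search takes $O(nm)$ time.

At the end, (i) holds by the stopping condition and the arcs $i\to j$. No arc leads from $H$ to an agent outside $R$. This gives (ii), and also $\y_i\cap H=\emptyset$ for $i\notin R$. Finally, every chore outside $H$ is matched, and by (i) its agent is outside $R$. This gives (iii).
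\end{proof}

We now fix the prices once and for all:
\begin{equation}\label{eq:prices}
p_j=k\quad\text{for }j\in H,\qquad\qquad p_j=1\quad\text{for }j\notin H.
\end{equation}

\begin{lemma}\label{lem:mbb}
Let $\x$ be a fractional allocation in which each $i\in R$ receives chores only from $\y_i$, and each $i\notin R$ only from $\y_i\cup H$. Then $(\x,\p)$ is on mBB.
\end{lemma}
\begin{proof}
For $i\in R$ take $\alpha_i=1/k$. Then $c_{ij}\ge1\ge p_j/k$ for all $j$, with equality on $\y_i$ by Lemma~\ref{lem:match}(i). For $i\notin R$ take $\alpha_i=1$. On $H$ we have $c_{ij}=k=p_j$ by Lemma~\ref{lem:match}(ii). Outside $H$ we have $c_{ij}\ge1=p_j$, with equality on $\y_i$.
\end{proof}

\subsection{Overview of the algorithm}

The chores outside $H$ stay where the matching put them. For the chores in $H$, we first decide \textit{how many} each agent receives, by handing out $|H|$ identical \textit{tokens} of price $k$. Afterwards we decide which chores the tokens stand for.

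\begin{algorithm}[ht]
\caption{EF1+fPO from one matching}\label{alg:main}
\textbf{Input:} Costs $c_{ij}\in\{1,k\}$\\
\textbf{Output:} An integral allocation $\x$
\begin{algorithmic}[1]
\State Compute $\y,R,H$ by Lemma~\ref{lem:match}, and set $\p$ by~\eqref{eq:prices}
\State $\z_i\gets\emptyset$ for $i\in R$, and $\z_i\gets\y_i$ for $i\notin R$
\For{$|H|$ rounds}
\State Choose a least spender $i$ under $\z$, breaking ties in favor of agents with $|\z_i|<q_i$\label{line:choose}
\State Add a token of price $k$ to $\z_i$
\EndFor
\State For each $i\in R$, replace her tokens by distinct chores of $\y_i$\label{line:own}
\State Replace the remaining tokens by the remaining chores of $H$, one for one\label{line:rest}
\State \Return the resulting allocation $\x$
\end{algorithmic}
\end{algorithm}

The size $|\z_i|$ and the spending $\p(\z_i)$ count both chores and tokens. Since all prices are $1$ or $k$,
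\begin{equation}\label{eq:size}
|\z_i|\le\p(\z_i)\le k|\z_i|.
\end{equation}
Initially $|\z_i|\le q_i$ for every $i$. The total size $\sum_i|\z_i|$ starts at $m-|H|$ by Lemma~\ref{lem:match}(iii), so it reaches $m=\sum_iq_i$ exactly when the loop ends.

\subsection{Analysis of the greedy pass}

The upper bound in~\eqref{eq:size} shows that Line~\ref{line:own} can be carried out, and the lower bound gives fairness.

\begin{lemma}\label{lem:quota}
Each agent $i\in R$ receives at most $q_i$ tokens.
\end{lemma}
\begin{proof}
Suppose that $i\in R$ is chosen in Line~\ref{line:choose} while holding exactly $q_i$ tokens. The total size is then less than $m$, so some agent $h$ has $|\z_h|\le q_h-1$. By~\eqref{eq:size} and~\eqref{eq:quota},
\[
\p(\z_h)\le k(q_h-1)\le kq_i=\p(\z_i).
\]
Hence $h$ is also a least spender. She is below her quota and $i$ is not, which contradicts the tie-breaking rule.
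\end{proof}

By Lemma~\ref{lem:match}(i), each $i\in R$ has $q_i$ chores of $H$ in $\y_i$, which is enough for Line~\ref{line:own}. There are $|H|$ tokens in all, so Line~\ref{line:rest} uses up the rest of $H$. Thus $\x$ is an allocation of $M$. Each token is replaced by a chore of the same price, so no spending changes.

\begin{lemma}\label{lem:pef1}
The pair $(\x,\p)$ is pEF1.
\end{lemma}
\begin{proof}
Let $\mu=\min_i\p(\x_i)$. Tokens go to least spenders and spendings never fall, so
\begin{equation}\label{eq:mu}
\text{an agent who is about to receive a token has spending at most $\mu$.}
\end{equation}

We first show that $q_h\le\mu$ for some agent $h$. If every agent ends with size exactly equal to her quota, let $h$ be a final least spender. Then $q_h=|\x_h|\le\p(\x_h)=\mu$. Otherwise, since the sizes and the quotas both sum to $m$, some agent $h$ ends above her quota. She did not start above it, so she received a token at a moment when $|\z_h|=q_h$. At that moment $q_h\le\p(\z_h)\le\mu$, by~\eqref{eq:size} and~\eqref{eq:mu}.

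Now consider any agent $i$ with $\x_i\neq\emptyset$. If she received a token, remove the chore that replaced her last one. By~\eqref{eq:mu}, her remaining spending is at most $\mu$. If she received no token, she holds at most $q_i$ chores, all of price $1$. Removing one leaves a spending of at most $q_i-1\le q_h\le\mu$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of Algorithm~\ref{alg:main} is on mBB by Lemma~\ref{lem:mbb} and pEF1 by Lemma~\ref{lem:pef1}. By Lemma~\ref{lem:prices} it is EF1 and fPO. The matching takes $O(nm^2)$ operations and the remaining lines take $O(nm)$. Every spending has the form $u+vk$ with integers $0\le u,v\le m$, so the algorithm is strongly polynomial.
\end{proof}

\subsection{Example}

The second example in~\cite{gmq} has $7$ agents, $14$ chores and $k=5$. Each chore costs $1$ to exactly one agent, and the agents have $5,4,1,1,1,1,1$ such chores. All quotas equal $2$. The matching leaves chores of the first two agents unmatched, so $R=\{1,2\}$ and $H$ consists of their nine chores. After $0$, $2$, $7$ and $9$ tokens, the spendings are
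\[
(0,0,1,1,1,1,1),\quad(5,5,1,1,1,1,1),\quad(5,5,6,6,6,6,6),\quad(10,10,6,6,6,6,6).
\]
Agents $1$ and $2$ keep two chores each. Every other agent takes her own chore and one chore of $H$. The algorithm of~\cite{gmq} reaches the same spendings after two price rises and seven transfers, one of which undoes an earlier one.

\section{EF+fPO allocation of divisible chores}

When chores can be split, the greedy pass can be dropped.

\begin{theorem}
For every bivalued instance with divisible chores, an EF+fPO allocation can be computed in strongly polynomial time.
\end{theorem}
\begin{proof}
Cut each chore into $n$ equal pieces, treat the pieces as chores, and rescale the costs to $\{1,k\}$. This gives an equivalent instance of polynomial size, so we may assume that $q=m/n$ is an integer. Apply Lemma~\ref{lem:match} with all quotas equal to $q$, and set prices by~\eqref{eq:prices}. The average spending $\mu=\p(M)/n$ satisfies $q\le\mu\le kq$.

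Give each $i\in R$ the share $\mu/(kq)\le1$ of every chore in $\y_i$, so that she spends exactly $\mu$. Give each $i\notin R$ all of $\y_i$, which leaves her short of $\mu$ by $d_i=\mu-|\y_i|\ge0$. What is still unallocated lies in $H$, and its total price is
\[
n\mu-|R|\mu-\sum_{i\notin R}|\y_i|=\sum_{i\notin R}d_i=:D.
\]
If $D=0$, nothing remains. Otherwise give each $i\notin R$ the fraction $d_i/D$ of the remainder of every chore. All agents now spend $\mu$, so the allocation is EF and fPO by Lemmas~\ref{lem:mbb} and~\ref{lem:prices}.
\end{proof}

\section{Discussion}

For bivalued chores, prices that support a fair allocation can be found before any spendings are compared. Indeed, the sets $R$ and $H$ are computed from the pattern of low costs alone, and the same sets work for every $k>1$. The quotas enter only through~\eqref{eq:quota}, and Appendix~\ref{app:weights} uses this to recover the weighted theorem of~\cite{wzz}.

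The argument does rely on all agents having the same ratio $k$, since that is what makes two price levels sufficient. It would be interesting to know whether quotas can also replace price adjustment when each agent has her own ratio, or when costs take three values.

\appendix
\section{Agents with weights}\label{app:weights}

Suppose that agent $i$ has a weight $w_i>0$. An integral allocation is \textit{weighted EF1} if for all $i,h$ with $\x_i\ne\emptyset$, some $j\in\x_i$ satisfies $c_i(\x_i\setminus j)/w_i\le c_i(\x_h)/w_h$. Two changes make Algorithm~\ref{alg:main} return a weighted EF1 and fPO allocation.

First, take the quotas from the weighted picking sequence, as used in~\cite{wzz}: start from zero and, $m$ times, increment a quota that minimizes $q_i/w_i$. Then
\[
(q_i-1)/w_i\le q_h/w_h\qquad\text{for all }i,h.
\]
This is trivial if $q_i=0$, and otherwise follows by considering the last increment of $q_i$. Second, let a least spender be an agent who minimizes $\p(\z_i)/w_i$.

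Lemmas~\ref{lem:match} and~\ref{lem:mbb} are unaffected. In Lemma~\ref{lem:quota}, the displayed inequality becomes
\[
\p(\z_h)/w_h\le k(q_h-1)/w_h\le kq_i/w_i=\p(\z_i)/w_i.
\]
In Lemma~\ref{lem:pef1}, put $\mu=\min_i\p(\x_i)/w_i$. An agent $i$ who is about to receive a token has $\p(\z_i)/w_i\le\mu$, and the same two cases give an agent $h$ with $q_h/w_h\le\mu$. Hence $(q_i-1)/w_i\le\mu$ for all $i$. As before, every nonempty $\x_i$ therefore contains a chore $j$ with $\p(\x_i\setminus j)/w_i\le\mu$. For every agent $g$ we conclude that
\[
c_i(\x_i\setminus j)/w_i\le\alpha_i\mu\le\alpha_i\,\p(\x_g)/w_g\le c_i(\x_g)/w_g,
\]
so $\x$ is weighted EF1. It is fPO by Lemma~\ref{lem:prices}.

\begin{thebibliography}{99}

\bibitem{bkv}
S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations.
In \textit{Proc.\ EC}, 2018.

\bibitem{budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
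\textit{Journal of Political Economy}, 119(6), 2011.

\bibitem{eps}
S.~Ebadian, D.~Peters, and N.~Shah.
How to fairly allocate easy and difficult chores.
In \textit{Proc.\ AAMAS}, 2022. arXiv:2110.11285.

\bibitem{gmq}
J.~Garg, A.~Murhekar, and J.~Qin.
Fair and efficient allocations of chores under bivalued preferences.
In \textit{Proc.\ AAAI}, 2022. arXiv:2110.09601.

\bibitem{gmq25}
J.~Garg, A.~Murhekar, and J.~Qin.
Constant-factor EFX exists for chores.
In \textit{Proc.\ STOC}, 2025.

\bibitem{graham}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\textit{Bell System Technical Journal}, 45(9), 1966.

\bibitem{km}
Y.~Kawase and R.~Mahara.
Fair and efficient balanced allocation for indivisible goods.
arXiv:2603.05956, 2026.

\bibitem{konig}
D.~K\H{o}nig.
Gr\'afok \'es m\'atrixok.
\textit{Matematikai \'es Fizikai Lapok}, 38, 1931.

\bibitem{lipton}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
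On approximately fair allocations of indivisible goods.
In \textit{Proc.\ EC}, 2004.

\bibitem{mahara}
R.~Mahara.
Existence of fair and efficient allocation of indivisible chores.
In \textit{Proc.\ SODA}, 2026.

\bibitem{teh}
N.~Teh.
Computing fair and efficient indivisible chore allocations with bounded surplus.
arXiv:2612.00556, 2026.

\bibitem{wzz}
X.~Wu, C.~Zhang, and S.~Zhou.
Weighted EF1 allocations for indivisible chores.
In \textit{Proc.\ EC}, 2023. arXiv:2301.08090.

\end{thebibliography}
\end{document}
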